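\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,bm,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{A short proof of joint universality\\ on the half plane of absolute convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of Andersson's joint universality theorem, with shifts and scaling, for orthogonal Dirichlet series in their half plane of absolute convergence. The primes are cut into blocks, and on each block the phases are turned towards the current error. One inequality for the square of this error replaces the truncation, iteration, rounding, random series and Riemann sums of the original argument. No bound of Ramanujan type is assumed. We also recover the accompanying theorems on linear combinations and on hybrid universality, and correct some points in the original statements.
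\end{abstract}

\section{Introduction and main results}

In \cite{A1} Andersson showed that the Riemann zeta-function is universal on the line $\Re(s)=1$, once the variable may be scaled and a large constant added. He extended this to tuples of Dirichlet $L$-functions in \cite{A2}, and to tuples of general orthogonal Dirichlet series in \cite{A3}. Our purpose is to give a simpler proof of the last result.

Let $\cA$ be the Banach algebra of Dirichlet series $A(s)=\sum_m a(m)m^{-s}$ with finite norm $\norm{A}=\sum_m|a(m)|/m$. The letter $p$ always denotes a prime.

\begin{defn}\label{def1}
Let $\lambda,\Lambda>0$. A Dirichlet series $L$ has \emph{standard type} and \emph{order} $(\lambda,\Lambda)$ if $L=UZ+V$, where $U,V\in\cA$, the constant term of $U$ is $1$, and
\[
 Z(s)=\prod_p Z_p(s),\qquad Z_p(s)=1+\sum_{j\geq1}c(p^j)p^{-js},
\]
is an Euler product with the following properties. For every $\xi>0$,
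\begin{equation}\label{moments}
\begin{split}
 \liminf_{N\to\infty}\sum_{N\leq p<N^{1+\xi}}\frac{|c(p)|}p&\geq\lambda\log(1+\xi),\\
 \limsup_{N\to\infty}\sum_{N\leq p<N^{1+\xi}}\frac{|c(p)|^4}p&\leq\Lambda\log(1+\xi),
\end{split}
\end{equation}
and moreover
\begin{equation}\label{powers}
 \sum_p\sum_{j\geq2}\frac{|c(p^j)|}{p^j}<\infty.
\end{equation}
\end{defn}

This class contains that of \cite{A3}, where \eqref{powers} carries an extra factor $j\log p$ and $|c(p^j)|<p^j$ is also required. Finitely many series of standard type always have a common order.

\begin{defn}\label{def2}
Two series of standard type, whose Euler products have coefficients $c$ and $c'$, are \emph{orthogonal} if
\[
 \lim_{N\to\infty}\sum_{N\leq p<N^{1+\xi}}\frac{c(p)\overline{c'(p)}}p=0\qquad(\xi>0).
\]
\end{defn}

The \emph{lower density} of a set $S$ of real numbers is $\liminf_{T\to\infty}T^{-1}\operatorname{meas}(S\cap[0,T])$. The main theorem of \cite{A3} is the following.

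\begin{thm}\label{TH1}
Suppose that $L_1,\ldots,L_n$ have standard type and are pairwise orthogonal. Suppose that $K$ is a compact subset of $\Re(s)>0$ whose complement is connected, and that $f_1,\ldots,f_n$ are continuous on $K$ and analytic in its interior. Given $\varepsilon>0$ there is a $C_0>0$ with this property: for all complex $C_1,\ldots,C_n$ with $|C_k|>C_0$ there is a $\delta_0>0$ such that, for each $0<\delta\leq\delta_0$, the set of $t$ with
\[
 \max_{1\leq k\leq n}\max_{s\in K}\abs{L_k(1+it+\delta s)+C_k-f_k(s)}<\varepsilon
\]
has positive lower density.
\end{thm}

On two points we follow the proof in \cite{A3} rather than its wording: $\delta_0$ is chosen after the $C_k$, and orthogonality refers to the coefficients of $Z$ rather than those of $L$. On either point the literal wording gives a false statement, as we show in Section~\ref{sec5}.

In the critical strip, joint universality for the Selberg class was derived from orthogonality by Lee-Nakamura-Pa\'nkowski \cite{LNP}, and recently from a weaker, qualitative condition by Pa\'nkowski \cite{Pan}. Definition~\ref{def2} asks for less than these conditions do; for instance it admits the pair $\zeta(s)$, $\zeta(s+i)$. For $\Re(s)>1$ the closest results before \cite{A3} are those of Booker-Thorne \cite{BT} and Righetti \cite{Rig} on zeros of combinations of Euler products. For linear combinations such zeros come, by Rouch\'e's theorem, from the next result \cite[Theorem 2]{A3}. We include its deduction, which is Andersson's.

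\begin{thm}\label{TH2}
Let $L_1,\ldots,L_n$ and $K$ be as in Theorem \ref{TH1}, and let $L=\sum_k a_kL_k$ with at least two $a_k$ non-zero. If $f$ is continuous on $K$ and analytic in its interior, and $\varepsilon>0$, then for every small enough $\delta>0$ the set of $t$ with $\max_{s\in K}|L(1+it+\delta s)-f(s)|<\varepsilon$ has positive lower density.
\end{thm}

\begin{proof}
Say $a_1\neq0$. Pick $b_1,\ldots,b_n$, all non-zero, with $\sum_k a_kb_k=0$. Apply Theorem~\ref{TH1} to the functions $f/a_1,0,\ldots,0$, with accuracy $\varepsilon/\sum_k|a_k|$ and with $C_k=Cb_k$ for a large $C$.
\end{proof}

Our method also gives the hybrid theorem \cite[Theorem 3]{A3}, in the following form.

\begin{thm}\label{TH3}
Suppose that $L_1,\ldots,L_n$ are pairwise orthogonal, of standard type and order $(\lambda,\Lambda)$, with $U=1$ and $V=0$, and that no Euler factor vanishes in $\Re(s)\geq1$. Let $f_k(s)=w_k+\int_0^\infty g_k(x)e^{-sx}\,dx$, where $w_k\in\C$, the $g_k$ are locally integrable on $[0,\infty)$, and
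\begin{equation}\label{kappa}
 \sup_{x>0}\Bigl(\sum_{k=1}^n|xg_k(x)|^2\Bigr)^{1/2}<\kappa:=\frac{\lambda^3}{n\sqrt\Lambda}.
\end{equation}
Let $K$ be a compact subset of $\Re(s)>0$, let $|a_p|=1$ for $p\leq N$, and let $\varepsilon>0$. Then for every small enough $\delta>0$ the set of $t$ with
\[
 \max_{p\leq N}|p^{it}-a_p|<\varepsilon,\qquad
 \max_{1\leq k\leq n}\max_{s\in K}\abs{\log L_k(1+it+\delta s)-f_k(s)}<\varepsilon
\]
has positive lower density.
\end{thm}

Here $\log L_k$ is the branch which tends to $0$ as $\Re(s)\to\infty$. The non-vanishing of the Euler factors is used tacitly in \cite{A3}. In place of \eqref{kappa} that paper assumes $|xg_k(x)|\leq\frac18\sqrt{\lambda^3/(n^3\Lambda)}$. This implies \eqref{kappa} when $\lambda>1/4$, while for small $\lambda$ it is not a sufficient condition (Section~\ref{sec5}).

The difficulty in all three theorems is to choose one phase for each prime so that $n$ sums over primes take prescribed shapes simultaneously. In \cite[Section 4]{A3}, the only earlier proof that we know, large coefficients are discarded, a target vector is approached by an iteration with weights in the unit disc, and the weights are rounded to the circle by a Hilbert space lemma. This is done once for the constant terms and again for each term of a Riemann sum, and the remaining primes receive random phases. We use instead a single rule for all large primes, which makes the partial sums chase a path in $\C^n$.

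The ingredients have precedents. For one series, a recursive choice of phases followed by partial summation appears in \cite[end of Section 3]{A1} and \cite[Section 5]{A2}. Booker-Thorne \cite[Proposition 3.3]{BT} align the phases on a set of primes with a given vector and bound the gain by a second moment. They also remark that a fourth moment can replace the Ramanujan conjecture. Our use of H\"older's inequality is Littlewood's argument for the Khintchine inequality. The estimate for the squared error is the one behind Blackwell's approachability theorem \cite{Bla} and the extremal aiming of Krasovskii-Subbotin \cite{KS}. The passage from phases to Theorem~\ref{TH1}, by Laplace transforms and linearization at $-C_k$, is a shortened form of that in \cite{A1,A3}. Our contribution is the observation that aiming block by block solves the whole joint approximation problem at once.

We quote only three classical theorems, those of Kronecker-Weyl, Mergelyan and Mertens. Each is stated where it is first used.

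\section{Proof of Theorem \ref{TH3}}\label{sec2}

We begin with notation and a lemma that serve for Theorem~\ref{TH1} as well. Let $L_k=U_kZ_k+V_k$, $1\leq k\leq n$, be pairwise orthogonal of order $(\lambda,\Lambda)$, and let $c_k$ denote the coefficients of $Z_k$. On $\C^n$ we use the Euclidean norm $|\cdot|$ and the inner product $\ip\cdot\cdot$, linear in the first variable.

Let $\Omega$ be the compact group of completely multiplicative functions $\omega$ with $|\omega|=1$. It is a product of circles, one for each prime, and it contains $\tau_t(m):=m^{-it}$. The numbers $\log p$ are linearly independent over $\Q$, so by the Kronecker-Weyl theorem \cite[Lemma 1.8]{Steuding} the curve $(p^{-it})_{p\leq N}$ is equidistributed on its torus for each $N$. Hence
\begin{equation}\label{KW}
 \{t:\tau_t\in O\}\text{ has positive lower density if $O\subset\Omega$ is open and non-empty.}
\end{equation}
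For $A=\sum_m a(m)m^{-s}\in\cA$ the twist $A(s,\omega):=\sum_m\omega(m)a(m)m^{-s}$ is continuous on $\{\Re(s)\geq1\}\times\Omega$, and $A(s,\tau_t)=A(s+it)$.

Mertens' theorem says that $\sum_{p<x}1/p-\log\log x$ has a finite limit. Together with \eqref{moments} and H\"older's inequality it gives $\sum_{N\leq p<N^2}|c_k(p)|^r/p=O(1)$ for $r=1,2$. Summing over $N=2^{2^j}$ we get $\sum_p|c_k(p)|^rp^{-\sigma}<\infty$ for $\sigma>1$. By the case $r=1$, the function
\[
 \bm P(s,\omega):=\sum_p\frac{\omega(p)\bm c(p)}{p^s},\qquad \bm c(p):=(c_1(p),\ldots,c_n(p)),
\]
is continuous on $\{\Re(s)>1\}\times\Omega$. We call its components $P_k$. By the case $r=2$ and \eqref{powers},
\begin{equation}\label{eta}
 \sum_p\eta_{k,p}<\infty,\qquad\text{where}\qquad
 \eta_{k,p}:=\frac{|c_k(p)|^2}{p^2}+\sum_{j\geq2}\frac{|c_k(p^j)|}{p^j}.
\end{equation}
The following lemma is proved in Section~\ref{sec4}.

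\begin{lem}\label{main}
Let $K$ be a compact subset of $\Re(s)>0$, let $\omega_0\in\Omega$, and let
\[
 \bm F(s)=\bm w+\int_0^\infty\bm g(x)e^{-sx}\,dx,
\]
where $\bm w\in\C^n$ and $\bm g:[0,\infty)\to\C^n$ is locally integrable with $\sup_x|x\bm g(x)|<\kappa$. Then there are $\omega_\delta\in\Omega$, $\delta>0$, such that as $\delta\to0$
\[
 \omega_\delta\to\omega_0\quad\text{in }\Omega,\qquad
 \bm P(1+\delta s,\omega_\delta)\to\bm F(s)\quad\text{uniformly on }K.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{TH3}]
Since the Euler factors do not vanish, the functions
\[
 R_{k,p}(z):=\log\Bigl(1+\sum_{j\geq1}\frac{c_k(p^j)}{p^j}z^j\Bigr)-\frac{c_k(p)}pz,\qquad R_{k,p}(0)=0,
\]
are continuous on $|z|\leq1$. For large $p$ they are $O(\eta_{k,p})$ there. By \eqref{eta} the sum $R_k(s,\omega):=\sum_pR_{k,p}(\omega(p)p^{1-s})$ is continuous on $\{\Re(s)\geq1\}\times\Omega$, and
\[
 \log L_k(s+it)=(P_k+R_k)(s,\tau_t)\qquad(\Re(s)>1).
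\]
Take $\omega_0$ with $\omega_0(p)=\overline{a_p}$ for $p\leq N$, and apply Lemma~\ref{main} with $F_k=f_k-R_k(1,\omega_0)$. Then $(P_k+R_k)(1+\delta s,\omega_\delta)\to f_k(s)$ uniformly on $K$. Thus for all small $\delta$ the open set of $\omega$ with
\[
 \max_{p\leq N}|\omega(p)-\overline{a_p}|<\varepsilon,\qquad
 \max_k\max_{s\in K}\abs{(P_k+R_k)(1+\delta s,\omega)-f_k(s)}<\varepsilon
\]
contains $\omega_\delta$, and \eqref{KW} applies.
\end{proof}

\section{Proof that Lemma \ref{main} implies Theorem \ref{TH1}}\label{sec3}

Mergelyan's theorem \cite[Theorem 20.5]{Rudin} states that on a compact subset of $\C$ with connected complement, every continuous function that is analytic in the interior is a uniform limit of polynomials. It yields a variant of \cite[Lemma 3]{A1}.

\begin{lem}\label{dense}
Let $K$ be as in Theorem \ref{TH1}, and let $f$ be continuous on $K$ and analytic in its interior. Then $f$ is a uniform limit on $K$ of functions $\int_0^\infty g(x)e^{-sx}\,dx$ in which $g(x)$ is a polynomial times $e^{-x}$.
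\end{lem}

\begin{proof}
The M\"obius map $z=1/(s+1)$ takes $K$ to a compact subset of $\C$ with connected complement. So $(s+1)f(s)$ is a uniform limit on $K$ of polynomials in $1/(s+1)$. Divide by $s+1$ and use $m!\,(s+1)^{-m-1}=\int_0^\infty x^me^{-x}e^{-sx}\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Expanding the exponential, we see that the Euler factors of $Z_k$ satisfy
\[
 \norm{Z_{k,p}(s)\exp(-c_k(p)p^{-s})-1}=O(\eta_{k,p}).
\]
By \eqref{eta} the product $A_k:=U_k\prod_pZ_{k,p}(s)\exp(-c_k(p)p^{-s})$ converges in $\cA$. Its constant term is $1$. The function
\[
 L_k(s,\omega):=A_k(s,\omega)\exp P_k(s,\omega)+V_k(s,\omega)
\]
is continuous on $\{\Re(s)>1\}\times\Omega$, and $L_k(s,\tau_t)=L_k(s+it)$. The mean of $\prod_kA_k(1,\omega)$ over $\Omega$ is the constant term of $\prod_kA_k$, namely $1$. We may therefore fix $\omega_0$ such that
\[
 \alpha_k:=A_k(1,\omega_0)\neq0\qquad(1\leq k\leq n).
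\]
Put $\beta_k:=V_k(1,\omega_0)$. Lemma~\ref{dense} gives $G_k(s)=\int_0^\infty g_k(x)e^{-sx}\,dx$, with $g_k$ continuous and $xg_k(x)$ bounded, such that
\begin{equation}\label{G}
 \max_{s\in K}|G_k(s)+\beta_k-f_k(s)|<\frac\varepsilon2.
\end{equation}
Choose $C_0$ so large that for all $k$ and all $|C|>C_0$
\begin{equation}\label{C0}
 \sup_{x>0}\abs{\frac{xg_k(x)}C}<\frac\kappa{\sqrt n},\qquad
 \max_{s\in K}\abs{C\bigl(1-e^{-G_k(s)/C}\bigr)-G_k(s)}<\frac\varepsilon2.
\end{equation}
Given $|C_k|>C_0$, the first inequality lets us apply Lemma~\ref{main} to
\[
 F_k(s):=\log(-C_k/\alpha_k)-G_k(s)/C_k,
\]
with any value of the logarithm. As $\delta\to0$ we obtain, uniformly on $K$,
\[
 L_k(1+\delta s,\omega_\delta)+C_k\to\alpha_ke^{F_k(s)}+\beta_k+C_k
 =C_k\bigl(1-e^{-G_k(s)/C_k}\bigr)+\beta_k.
\]
By \eqref{G} and \eqref{C0} the limit is at distance less than $\varepsilon$ from $f_k$. So for all small $\delta$ the open set
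\[
 \Bigl\{\omega\in\Omega:\max_k\max_{s\in K}\abs{L_k(1+\delta s,\omega)+C_k-f_k(s)}<\varepsilon\Bigr\}
\]
contains $\omega_\delta$, and the theorem follows from \eqref{KW}.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{sec4}

\subsection{A preliminary lemma}

For $h>0$ we cut the primes into the blocks
\[
 I_j:=\{p:y_j\leq\log p<y_{j+1}\},\qquad y_j:=e^{jh}.
\]
Each is a range $N\leq p<N^{1+\xi}$ with $\log(1+\xi)=h$. The next lemma says that a block can move a sum by an amount of order $h$ in any direction, and by no more.

\begin{lem}\label{block}
Let $h>0$, $0<\kappa'<\kappa$ and $M:=1+(n^2\Lambda)^{1/4}$. There is a $J$ such that for all $j\geq J$ and all $\bm v\in\C^n$
\[
 \sum_{p\in I_j}\frac{|\bm c(p)|}p\leq Mh,\qquad
 \sum_{p\in I_j}\frac{|\ip{\bm c(p)}{\bm v}|}p\geq\kappa'h|\bm v|.
\]
\end{lem}

\begin{proof}
Write $\cM(X):=h^{-1}\sum_{p\in I_j}X(p)/p$ and let $j\to\infty$. Mertens' theorem gives $\cM(1)\to1$. By the Cauchy-Schwarz inequality and \eqref{moments},
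\[
 \cM(|\bm c|^4)\leq n\sum_k\cM(|c_k|^4)\leq n^2\Lambda+o(1),\qquad
 \cM(|c_k|^2)\geq\frac{\cM(|c_k|)^2}{\cM(1)}\geq\lambda^2-o(1).
\]
The first claim follows from $\cM(|\bm c|)^4\leq\cM(1)^3\cM(|\bm c|^4)$. For the second let $|\bm v|=1$ and $X(p):=|\ip{\bm c(p)}{\bm v}|$, so that $X\leq|\bm c|$. When $X^2$ is expanded, orthogonality disposes of the cross terms and leaves $\cM(X^2)\geq\lambda^2-o(1)$, uniformly in $\bm v$. H\"older's inequality for $X^2=X^{2/3}X^{4/3}$ now gives
\[
 \cM(X)\geq\frac{\cM(X^2)^{3/2}}{\cM(X^4)^{1/2}}\geq\frac{\lambda^3}{n\sqrt\Lambda}-o(1)=\kappa-o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{main}}

Fix $N$ and $\varepsilon>0$. It is enough to find, for every small enough $\delta$, some $\omega\in\Omega$ with
\begin{equation}\label{goal}
 \omega(p)=\omega_0(p)\quad(p\leq N),\qquad
 \max_{s\in K}|\bm F(s)-\bm P(1+\delta s,\omega)|<\varepsilon,
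\end{equation}
since we may then let $N\to\infty$ and $\varepsilon\to0$ slowly as $\delta\to0$. Let $0<\delta\leq1$, and define a path and an error by
\[
 \bm H(x):=\bm w+\int_0^x\bm g(u)\,du,\qquad
 \bm E(y):=\bm H(\delta y)-\sum_{\log p<y}\frac{\omega(p)\bm c(p)}p.
\]
By Fubini's theorem,
\begin{equation}\label{abel}
 \bm F(s)-\bm P(1+\delta s,\omega)=\delta s\int_0^\infty\bm E(y)e^{-\delta sy}\,dy\qquad(\Re(s)>0).
\end{equation}
We shall make $\bm E(y)$ small for all large $y$. For the other $y$ we use the trivial bound
\begin{equation}\label{trivial}
 |\bm E(y)|\leq W(y):=\max_{0\leq x\leq y}|\bm H(x)|+\sum_{\log p<y}\frac{|\bm c(p)|}p,
\end{equation}
where $W$ is non-decreasing and depends on neither $\delta$ nor $\omega$.

Put $\rho:=\sup_x|x\bm g(x)|$, and define the constants
\[
 \gamma:=\frac{\kappa-\rho}2>0,\qquad B:=M+\rho,\qquad D:=B+\frac{B^2}\gamma.
\]
Fix $h>0$ so small that $(B+D)h|s|/\Re(s)<\varepsilon/2$ on $K$. Take $J$ from Lemma~\ref{block} with $\kappa'=\rho+\gamma$, and so large that $y_J>\log N$.

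We now define $\omega$. Let $\omega(p):=\omega_0(p)$ for $\log p<y_J$. For $j=J,J+1,\ldots$ in turn, the vector $\bm v_j:=\bm E(y_j)$ is determined by the phases already chosen, and we choose the phases on $I_j$ so that
\begin{equation}\label{rule}
 \omega(p)\ip{\bm c(p)}{\bm v_j}=|\ip{\bm c(p)}{\bm v_j}|\qquad(p\in I_j).
\end{equation}

For $y_j\leq y\leq y_{j+1}$ we have $|\bm H(\delta y)-\bm H(\delta y_j)|\leq\rho\log(y/y_j)\leq\rho h$. Hence, by Lemma~\ref{block} and \eqref{rule},
\begin{gather}
 |\bm E(y)-\bm v_j|\leq Bh\qquad(y_j\leq y\leq y_{j+1}),\label{step}\\
 \Re\ip{\bm v_{j+1}-\bm v_j}{\bm v_j}\leq\rho h|\bm v_j|-\sum_{p\in I_j}\frac{|\ip{\bm c(p)}{\bm v_j}|}p\leq-\gamma h|\bm v_j|.\notag
\end{gather}
Expanding the square, we arrive at
\begin{equation}\label{key}
 |\bm v_{j+1}|^2\leq|\bm v_j|^2-2\gamma h|\bm v_j|+B^2h^2.
\end{equation}
If $|\bm v_j|\geq B^2h/\gamma$, then \eqref{key} gives $|\bm v_{j+1}|^2\leq|\bm v_j|^2-B^2h^2$. Otherwise \eqref{step} gives $|\bm v_{j+1}|\leq Dh$. By induction, starting from \eqref{trivial},
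\[
 |\bm v_{J+m}|^2\leq\max\bigl(D^2h^2,\ W(y_J)^2-mB^2h^2\bigr)\qquad(m\geq0).
\]
In view of \eqref{step} there is therefore a $Y$, independent of $\delta$, such that $|\bm E(y)|\leq(B+D)h$ for all $y\geq Y$. Splitting the integral \eqref{abel} at $Y$, we get
\[
 |\bm F(s)-\bm P(1+\delta s,\omega)|\leq\delta|s|\,YW(Y)+(B+D)h\frac{|s|}{\Re(s)}.
\]
On $K$ the second term is less than $\varepsilon/2$, and so is the first once $\delta$ is small. This proves \eqref{goal}. \qed

\section{Remarks on the statements}\label{sec5}

The following examples explain our departures from the wording of \cite{A3}. They play no part in the proofs.

\begin{enumerate}
\item In \cite[Theorem 1]{A3} the number $\delta_0$ is named before the $C_k$, although the proof chooses it after them. For fixed $\delta$ the values $L_k(1+it+\delta s)$, with $t$ real and $s\in K$, are bounded. So no $\delta$ can serve for arbitrarily large $C_k$. One $\delta_0$ does serve for any bounded set of large enough $C_k$: apply Theorem~\ref{TH1} with $\varepsilon/2$ to a finite $\varepsilon/2$-net of that set.

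\item In \cite{A3} orthogonality is defined through the coefficients $a(p)$ of $L$. It is asserted to be equivalent to Definition~\ref{def2}, which is the form used in the proof. By the Cauchy-Schwarz inequality the two agree if $\sum_p|a(p)-c(p)|^2/p<\infty$ for both series. Since $\sum_p|a(p)-c(p)|/p\leq\norm U+\norm V$, this holds whenever $a(p)-c(p)$ is bounded.

In general the two differ. Take primes $2^j<q_j<2^{j+1}$ for $j\geq1$, and let
\[
 V(s)=\sum_j(q_j/j)^{1/2}q_j^{-s}\in\cA,\qquad L_1=\zeta+V,\qquad L_2=\zeta-V.
\]
The coefficients of $L_1$ and $L_2$ satisfy
\[
 \sum_{N\leq p<N^{1+\xi}}\frac{a_1(p)\overline{a_2(p)}}p
 =\sum_{N\leq p<N^{1+\xi}}\frac1p-\sum_{N\leq q_j<N^{1+\xi}}\frac1j\to0.
\]
But $|L_1-L_2|\leq2\norm V$ for $\Re(s)>1$, so the conclusion of Theorem~\ref{TH1} fails when $f_1=f_2=0$ and $|C_1-C_2|$ is large.

\item The product $L(s)=\prod_p(1+\theta p^{-s})$ with $\theta=1/16$ has order $(\theta,\theta^4)$. For $n=1$ the bound in \cite[Theorem 3]{A3} reads $|xg(x)|\leq1/2$. It admits $g(x)=e^{-x}$, that is $f(s)=1/(s+1)$. However, as $\delta\to0$ we have, uniformly in $t$,
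\begin{align*}
 \abs{\log L(1+it+\delta)-\log L(1+it+2\delta)}
 &\leq\theta\sum_p\bigl(p^{-1-\delta}-p^{-1-2\delta}\bigr)+o(1)\\
 &=\theta\log2+o(1),
\end{align*}
while $f(1)-f(2)=1/6>\theta\log2$. So $f$ cannot be approximated on $K=[1,2]$.
\end{enumerate}

\end{document}
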